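\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\eb}{\mathbf{e}}

\begin{document}

\title[Level Curves and the Shintani Lift]{Level Curves and the Shintani Lift of Nearly Holomorphic Modular Forms}
\author{Claude}
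\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Li and Zemel for the Fourier expansion of the regularized Shintani lift of a nearly holomorphic modular form. It rests on the fact that such a form agrees with a meromorphic function on each level curve of the Gaussian in the theta kernel.
\end{abstract}

\maketitle

\section{Introduction}

An integral binary quadratic form $\lambda=[A,B,C]$ of discriminant $d$ determines two functions of $z=x+iy$ in the upper half-plane $\Hc$, namely
\[\lambda(z):=Az^{2}+Bz+C\qquad\text{and}\qquad t_{\lambda}(z):=\frac{A|z|^{2}+Bx+C}{y}.\]
For $d<0$ the first vanishes at a CM point, and for $d>0$ the second vanishes along a geodesic. Shintani \cite{Sn} showed that if $f$ is a cusp form of weight $2k$, then the integrals of $f(z)\lambda(z)^{k-1}dz$ over the resulting geodesic cycles give the Fourier coefficients of a theta lift of $f$, of weight $k+\frac{1}{2}$. For the $j$-function, the modularity of the traces of CM values is due to Zagier \cite{Za2}, and that of the cycle integrals to Duke, Imamo\u{g}lu and T\'{o}th \cite{DIT}. Regularized theta lifts of forms that grow exponentially at the cusps were then evaluated by Bruinier, Funke and Imamo\u{g}lu \cite{BFI} in weight 0, and by Alfes-Neumann and Schwagenscheidt \cite{ANS} for harmonic Maass forms of positive weight.

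Li and Zemel \cite{LZ} determined the lift of every \emph{nearly holomorphic} modular form. This is a modular form with at most linear exponential growth at the cusps that has the shape
\begin{equation} \label{nh}
f(z)=\sum_{l=0}^{p}\frac{f_{l}(z)}{y^{l}},\qquad f_{0},\dots,f_{p}\text{ holomorphic on }\Hc,
\end{equation}
and the least possible $p$ is its \emph{depth}. Their formula has recently been applied by Das and Kalia \cite{DK}. The purpose of this paper is to give a simpler proof of it.

The general statement needs some notation, so we begin with its simplest case, in level 1. Let $L_{z}:=-2iy^{2}\partial_{\overline{z}}$ be the lowering operator. For $g$ of weight $2\kappa$ and $d>0$, let $\Tr_{d}(g)$ be the sum of the cycle integrals of $g(z)\lambda(z)^{\kappa-1}dz$ over the classes of discriminant $d$, regularized as in Equation \eqref{Trsplit} when $d$ is a square. Let $\Tr_{0}(g)$ be $\zeta(1-\kappa)$ times the constant Fourier coefficient of $g_{0}$.

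\begin{thm}[Li--Zemel] \label{level1}
Let $k>0$ be even, and let $f$ be nearly holomorphic of weight $2k$ and depth $p<k$ for $\SL_{2}(\Zb)$. Then the scalar-valued Shintani lift of $f$, at $\tau=u+iv\in\Hc$, equals
\[\sum_{d\geq0}\sum_{b=0}^{\lfloor p/2\rfloor}\frac{\Tr_{d}(L_{z}^{2b}f)}{(16\pi v)^{b}b!}e^{2\pi id\tau}.\]
\end{thm}

\begin{rmk}
For $p\geq k$ there are further terms, which come from CM points and from the principal parts and constant terms of $f$. We prove the complete vector-valued formula, for every lattice, every $k\geq0$, and every depth, as Theorem \ref{main}. It is Theorem 4.3 of \cite{LZ}\footnote{References to \cite{LZ} are to the arXiv version of December 2020. We have not compared it with the journal text.}, with one sign corrected (see Remark \ref{sign}).
\end{rmk}

The proof in \cite{LZ} extends the method of \cite{BFI} and \cite{ANS}. It applies Stokes' theorem $p+1$ times, using singular higher anti-derivatives of the Gaussian. Most of the work goes into the boundary terms. They require generating series for several families of polynomials, the Fourier transforms of the singular functions together with their asymptotics, and the asymptotics of certain lattice sums.

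We do not integrate by parts, and so these boundary terms never arise. Our starting point is the identity
\begin{equation} \label{key}
t_{\lambda}(z)+i\lambda'(z)=\frac{\lambda(z)}{y}.
\end{equation}
It shows that on a level curve $t_{\lambda}=t$ the function $\frac{1}{y}$, and with it $f$, agrees with a meromorphic function of $z$ that is a polynomial in $t$. The Gaussian $e^{-\pi vt_{\lambda}^{2}}$ in the theta kernel is constant on this curve. Cauchy's theorem therefore makes the integral along a closed level curve a polynomial in $t$, and it only remains to integrate this polynomial against a Gaussian. A curve joining two cusps has in addition two endpoint terms, which one calculus lemma evaluates. The constant term of the lift is a Gamma function times Hurwitz zeta functions.

For holomorphic cusp forms, moving the contour to the geodesic is the original argument of \cite{Sn}. Equation \eqref{key} is also known, for instance from work on locally harmonic Maass forms such as \cite{Mo}. Our contribution is to combine the two, and to carry the argument through the cusps. The estimate in Lemma \ref{unfold} is of the standard kind found in \cite{Bo} and \cite{BF}, the use of finite parts and Mellin transforms follows the ideas of \cite{Za1}, and regularizations of cycle integrals like the one below go back to \cite{BFI} and \cite{BGK}. From \cite{LZ} we take the definitions and most of the notation, but none of the results.

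Section \ref{Lat} contains the basic lemma on level curves and reduces the lift to orbital integrals. Section \ref{Spec} introduces the special functions that occur in the formula and evaluates two integrals in one variable. The main theorem is stated and proved in Section \ref{Four}.

\section{Lattices and Modular Forms} \label{Lat}

Here we fix the setting, which is that of \cite{LZ}. We write $\Nb=\{0,1,2,\dots\}$, $\eb(z):=e^{2\pi iz}$, and $d\mu:=y^{-2}dx\wedge dy$, and $\CT$ denotes the constant term of a Laurent expansion.

\subsection{Differential Operators}

For $\kappa\in\Zb$, let $\widetilde{M}_{2\kappa}^{!}(\Gamma)$ be the space of nearly holomorphic modular forms of weight $2\kappa$ for a group $\Gamma$. The operators $L_{z}$ and $R_{\kappa}:=2i\partial_{z}+\frac{\kappa}{y}$ commute with the slash action of $\SL_{2}(\Rb)$, and change the weight by $-2$ and $2$ respectively. On an expression as in Equation \eqref{nh}, $L_{z}$ acts as minus the derivative with respect to $\frac{1}{y}$. With $D:=2i\partial_{z}$, the iterate $R_{\kappa}^{n}:=R_{\kappa+2n-2}\circ\dots\circ R_{\kappa}$ is given by
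\begin{equation} \label{Rn}
R_{\kappa}^{n}g=y^{1-\kappa-n}D^{n}\big(y^{\kappa+n-1}g\big).
\end{equation}
This follows by induction from $R_{\kappa}^{n+1}=R_{\kappa+2}^{n}R_{\kappa}$ and $D^{n}(yD-n)=yD^{n+1}$.

\subsection{Level Curves}

Fix $0<N\in\Qb$. Let $V$ be the space of rational $2\times2$ matrices of trace 0, with $Q(\lambda):=-N\det\lambda$ and with $\SL_{2}$ acting by conjugation. To $\lambda=\big(\begin{smallmatrix}b&c\\-a&-b\end{smallmatrix}\big)\in V_{\Rb}$ we attach the form $[A,B,C]:=\sqrt{N}[a,2b,c]$, of discriminant $4Q(\lambda)$, and the functions $\lambda(z)$ and $t_{\lambda}(z)$ from the Introduction. These are the pairings $(\lambda,Z(z))$ and $(\lambda,Z^{\perp}(z))$ of \cite{LZ}. For $\sigma\in\SL_{2}(\Rb)$, with automorphy factor $j(\sigma,z)$, they satisfy
\begin{equation} \label{equiv}
(\sigma\lambda)(\sigma z)=j(\sigma,z)^{-2}\lambda(z)\qquad\text{and}\qquad t_{\sigma\lambda}(\sigma z)=t_{\lambda}(z).
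\end{equation}

Substituting $\overline{z}=z-2iy$ in $t_{\lambda}$ gives Equation \eqref{key}. Let $\lambda\neq0$. Differentiating that equation, we get
\begin{equation} \label{measure}
d\mu=dt_{\lambda}\wedge\frac{dz}{\lambda(z)}.
\end{equation}
Hence, away from the zeros of $\lambda(z)$, the set $c_{\lambda}(t):=\{z\in\Hc\mid t_{\lambda}(z)=t\}$ is a smooth curve on which $dz/\lambda(z)$ is real and non-zero. We orient it so that this form is positive. For a nearly holomorphic form $g=\sum_{l=0}^{p}g_{l}y^{-l}$ of weight $2\kappa$ and $t\in\Rb$, define
\[\Psi_{\lambda,t}(g):=\sum_{l=0}^{p}g_{l}(z)\bigg(\frac{t+i\lambda'(z)}{\lambda(z)}\bigg)^{l}\lambda(z)^{\kappa-1}dz.\]
This differential is holomorphic on $\Hc$ away from the zeros of $\lambda(z)$.

\begin{lem} \label{Psi}
The following hold for all real $s$ and $t$ and all $\sigma\in\SL_{2}(\Rb)$.
\begin{enumerate}[$(i)$]
\item At every point of $c_{\lambda}(t)$ we have $\Psi_{\lambda,t}(g)=g(z)\lambda(z)^{\kappa-1}dz$.
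\item $\Psi_{\lambda,t}(g)=\sum_{\nu=0}^{p}\frac{(s-t)^{\nu}}{\nu!}\Psi_{\lambda,s}(L_{z}^{\nu}g)$.
\item $\sigma^{*}\Psi_{\lambda,t}(g)=\Psi_{\sigma^{-1}\lambda,t}(g|_{2\kappa}\sigma)$ and $\Psi_{-\lambda,-t}(g)=(-1)^{\kappa-1}\Psi_{\lambda,t}(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part $(i)$ is Equation \eqref{key}. Part $(ii)$ is Taylor's formula, because $\partial_{t}\Psi_{\lambda,t}(g)=-\Psi_{\lambda,t}(L_{z}g)$. Taking $s=t_{\lambda}(z)$ at each point $z$, these two parts give
\[\Psi_{\lambda,t}(g)=\sum_{\nu=0}^{p}\frac{(t_{\lambda}(z)-t)^{\nu}}{\nu!}(L_{z}^{\nu}g)(z)\lambda(z)^{\kappa-\nu-1}dz.\]
Part $(iii)$ now follows from Equation \eqref{equiv}.
\end{proof}

By Equation \eqref{measure}, part $(i)$, and Fubini's theorem, we have
\begin{equation} \label{slice}
\int_{\mathcal{R}}g(z)\lambda(z)^{\kappa}e^{-\pi vt_{\lambda}(z)^{2}}d\mu=\int_{-\infty}^{\infty}e^{-\pi vt^{2}}\bigg(\int_{c_{\lambda}(t)\cap\mathcal{R}}\Psi_{\lambda,t}(g)\bigg)dt
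\end{equation}
for every region $\mathcal{R}\subseteq\Hc$ on which the left hand side converges absolutely.

\subsection{Cusps and Geodesics}

Let $L\subseteq V$ be an even lattice with dual $L^{*}$. Let $\Gamma\subseteq\SL_{2}(\Qb)$ be the group of elements that preserve $L$ and act trivially on $D_{L}:=L^{*}/L$, and put $Y:=\Gamma\backslash\Hc$. As in \cite{LZ}, we assume for ease of notation that $\Gamma\subseteq\SL_{2}(\Zb)$ (see Remark \ref{anyL}). For $h\in D_{L}$ and $m\in\Zb+Q(h)$, set $L_{m,h}:=\{\lambda\in L+h\mid Q(\lambda)=m\}$. This set consists of finitely many $\Gamma$-orbits if $m\neq0$. Stabilizers are denoted by subscripts.

The cusps form the set $\Iso(V)$ of isotropic lines in $V$. For each cusp $\ell$ choose $\sigma_{\ell}\in\SL_{2}(\Zb)$ such that $u_{\ell}:=\sigma_{\ell}\cdot\big(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\big)$ spans $\ell$, with $\Gamma\sigma_{\ell}$ depending only on the orbit of $\ell$. In the coordinate $z_{\ell}=x_{\ell}+iy_{\ell}:=\sigma_{\ell}^{-1}z$, the group $\Gamma_{\ell}$ acts by the translations in $\alpha_{\ell}\Zb$, where $\alpha_{\ell}$ is the width of $\ell$. A form $g\in\widetilde{M}_{2\kappa}^{!}(\Gamma)$ has an expansion
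\begin{equation} \label{Fourg}
(g|_{2\kappa}\sigma_{\ell})(z_{\ell})=\sum_{l=0}^{p}\sum_{n\gg-\infty}c_{\ell}(n,l)\eb\Big(\frac{nz_{\ell}}{\alpha_{\ell}}\Big)y_{\ell}^{-l},
\end{equation}
valid on all of $\Hc$. Define $\beta_{\ell}>0$ by $L\cap\ell=\Zb\beta_{\ell}u_{\ell}$, and put $\varepsilon_{\ell}:=\alpha_{\ell}/\beta_{\ell}$. If $L+h$ meets $\ell$, we set $\iota_{\ell}(0,h):=1$ and write $(L+h)\cap\ell=(\Zb+\omega_{\ell,h})\beta_{\ell}u_{\ell}$. Otherwise we set $\iota_{\ell}(0,h):=0$. Sums over $\ell$ always run over representatives of $\Gamma\backslash\Iso(V)$.

For $T>1$ the horoballs $U_{\ell}(T):=\{y_{\ell}>T\}$ are disjoint. We put
\[\Hc_{\lambda,T}:=\Hc\setminus\bigcup_{\ell\in\Iso(V),\ \ell\perp\lambda}U_{\ell}(T)\quad\text{for }\lambda\in V,\qquad\text{and}\qquad Y_{T}:=\Gamma\backslash\Hc_{0,T}.\]
Thus $Y_{T}$ is the usual compact truncation of $Y$.

If $m=Q(\lambda)>0$, then $c_{\lambda}:=c_{\lambda}(0)$ is an oriented geodesic, and there are two classical cases. If $m/N$ is not a rational square, we write $\iota(m)=0$. Then no cusp is orthogonal to $\lambda$, and $\Gamma_{\lambda}/\{\pm1\}$ is infinite cyclic. Otherwise we write $\iota(m)=1$. Then $\Gamma_{\lambda}=\{\pm1\}$, and the cusps orthogonal to $\lambda$ are the end $\ell_{\lambda}$ and the beginning $\ell_{-\lambda}$ of $c_{\lambda}$. For $\ell=\ell_{\lambda}$ we have
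\begin{equation} \label{rlambda}
(\sigma_{\ell}^{-1}\lambda)(z_{\ell})=2\sqrt{m}(z_{\ell}-r_{\lambda})\qquad\text{with}\qquad r_{\lambda}\in\Qb.
\end{equation}
If $\ell=\ell_{\lambda}$ for some $\lambda\in L_{m,h}$, we set $\iota_{\ell}(m,h):=1$ and $r_{\ell,h}:=r_{\lambda}$ for one such $\lambda$. Otherwise we set $\iota_{\ell}(m,h):=0$. In the first case the vectors in question form a coset of $L\cap\ell$. Their parameters $r_{\lambda}$ therefore fill out $r_{\ell,h}+\frac{\alpha_{\ell}}{d_{\ell}}\Zb$, where $d_{\ell}:=2\varepsilon_{\ell}\sqrt{m/N}$, and $\Gamma_{\ell}$ translates them by $\alpha_{\ell}\Zb$. So $d_{\ell}$ is the number of $\Gamma_{\ell}$-orbits, and for $n\in\Zb$ we get
\begin{equation} \label{count}
\sum_{\lambda\in\Gamma_{\ell}\backslash\{\lambda\in L_{m,h}\mid\ell_{\lambda}=\ell\}}\eb\Big(\frac{nr_{\lambda}}{\alpha_{\ell}}\Big)=\begin{cases}d_{\ell}\,\eb(nr_{\ell,h}/\alpha_{\ell}),&\iota_{\ell}(m,h)=1\text{ and }d_{\ell}\mid n,\\0,&\text{otherwise}.\end{cases}
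\end{equation}

\subsection{Theta Kernels and Regularized Lifts}

From now on we fix $k\in\Nb$, a form $f\in\widetilde{M}_{2k}^{!}(\Gamma)$ of depth $p$, and $\tau=u+iv\in\Hc$, and we write $q:=\eb(\tau)$. The theta kernel has the components
\[\Theta_{k,L,h}(\tau,z):=\sum_{\lambda\in L+h}\varphi_{\lambda}(z)q^{Q(\lambda)},\qquad\text{where}\qquad\varphi_{\lambda}(z):=\sqrt{v}\,\lambda(z)^{k}e^{-\pi vt_{\lambda}(z)^{2}}.\]
Let $\mathcal{F}_{T}^{\alpha}$ be the union of the translates of $\{|x|\leq\frac{1}{2},\ |z|\geq1,\ y\leq T\}$ by $0,\dots,\alpha-1$. The \emph{regularized Shintani lift} of $f$ has the components
\begin{equation} \label{lift}
\Ic_{k,L,h}(\tau,f):=\sum_{\ell}\CT_{s=0}\lim_{T\to\infty}\int_{\mathcal{F}_{T}^{\alpha_{\ell}}}f(\sigma_{\ell}z)\Theta_{k,L,h}(\tau,\sigma_{\ell}z)y^{-s}d\mu,
\end{equation}
where the limit is taken for $\Re s\gg0$ and then continued meromorphically. By Theorem 4.1 of \cite{Bo}, the lift has weight $k+\frac{1}{2}$ for the Weil representation of $L$. The computation of its expansion does not use this fact.

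If a function of $T$ equals $a+a_{0}\log T+a_{1}T+\dots+a_{k}T^{k}+o(1)$ as $T\to\infty$, we call $a$ its \emph{finite part} and denote it by $\FP$. Let $F$ be a continuous function that equals a linear combination of $y^{-1},1,\dots,y^{k-1}$ up to $O(y^{-2})$ as $y\to\infty$. Treating each power and the remainder separately, we find that
\begin{equation} \label{CTFP}
\CT_{s=0}\int_{1}^{\infty}F(y)y^{-s}dy=\FP\int_{1}^{T}F(y)dy.
\end{equation}
If $F$ decays rapidly at 0, then both lower limits may be replaced by 0.

\begin{lem} \label{unfold}
We have
\[\Ic_{k,L,h}(\tau,f)=\sum_{m\in\Zb+Q(h)}q^{m}\FP\sum_{\lambda\in\Gamma\backslash L_{m,h}}\Oc_{\lambda}(T),\qquad\text{where}\qquad\Oc_{\lambda}(T):=\int_{\Gamma_{\lambda}\backslash\Hc_{\lambda,T}}f\varphi_{\lambda}\,d\mu.\]
The inner sum remains finite when $f\varphi_{\lambda}$ is replaced by its absolute value.
\end{lem}

\begin{proof}
We first estimate the kernel at a cusp $\ell$. We apply $\sigma_{\ell}^{-1}$ to all the data, drop it from the notation, and take $y\geq1$. The letter $c$ denotes positive constants. The identities
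\[t_{\lambda}(z)^{2}+2Q(\lambda)=(Ay)^{2}+\frac{\lambda'(x)^{2}}{2}+\frac{\lambda(x)^{2}}{y^{2}}\qquad\text{and}\qquad\frac{\lambda(z)}{y}=-Ay+i\lambda'(x)+\frac{\lambda(x)}{y}\]
show that
\[\big|\varphi_{\lambda}(z)q^{Q(\lambda)}\big|\ll y^{k}\exp\Big(-c\big[(Ay)^{2}+\lambda'(x)^{2}+\lambda(x)^{2}/y^{2}\big]\Big).\]
The condition $\lambda\not\perp\ell$ means that $A\neq0$. Summing over $C$, then over $B$, and then over $A\neq0$, we see that these vectors contribute $O(e^{-cy^{2}})$, even in absolute value.

If $A=0$ and $B$ is fixed, then $Q(\lambda)=B^{2}/4$ and $C$ runs over a coset of $\sqrt{N}\beta_{\ell}\Zb$. Here $\varphi_{\lambda}(z)=y^{k}\chi_{B}\big(\frac{Bx+C}{y}\big)$ with $\chi_{B}(t):=\sqrt{v}(t+iB)^{k}e^{-\pi vt^{2}}$, so Poisson summation gives
\begin{equation} \label{Poisson}
\sum_{C}\varphi_{\lambda}(z)=\frac{\widehat{\chi_{B}}(0)}{\sqrt{N}\beta_{\ell}}y^{k+1}+O\big((1+|B|)^{k}e^{-cy^{2}}\big).
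\end{equation}
Altogether, there are numbers $\theta_{m}$, independent of $z$, with $\sum_{m}|\theta_{m}|<\infty$ and
\[\sum_{m}\bigg|q^{m}\sum_{\lambda\in L_{m,h}}\varphi_{\lambda}(z)-\theta_{m}y^{k+1}\bigg|=O(e^{-cy^{2}}).\]
This error term absorbs the growth of $f$, while $\int_{0}^{\alpha_{\ell}}f(z)y^{k-1}dx=\alpha_{\ell}\sum_{l}c_{\ell}(0,l)y^{k-l-1}$. Hence Equation \eqref{lift} may be evaluated term by term in $m$, and by Equation \eqref{CTFP} the coefficient of $q^{m}$ is $\FP\int_{Y_{T}}f\sum_{\lambda\in L_{m,h}}\varphi_{\lambda}\,d\mu$.

To this integral we add, for each $\ell$, the integral over $\Gamma_{\ell}\backslash U_{\ell}(T)$ of the terms with $\lambda\not\perp\ell$. By the first estimate, the added integrals converge absolutely and are $o(1)$. The result is the integral over $Y$ of $f\sum_{\lambda\in L_{m,h}}\mathbf{1}_{\Hc_{\lambda,T}}\varphi_{\lambda}$, which unfolds to $\sum_{\lambda\in\Gamma\backslash L_{m,h}}\Oc_{\lambda}(T)$.
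\end{proof}

\begin{rmk} \label{anyL}
If $\Gamma\not\subseteq\SL_{2}(\Zb)$, one takes $\sigma_{\ell}\in\SL_{2}(\Qb)$, defines the lift by inserting $y_{\ell}^{-s}$ on disjoint neighborhoods of the cusps, and reads ``$T>1$'' as ``$T$ large''. The proofs are unchanged.
\end{rmk}

\section{Special Functions} \label{Spec}

The functions in this section serve only to name the values of the integrals in Lemmas \ref{average} and \ref{Mellin}.

\subsection{Definitions}

For $\eta>0$ put $h_{-1}(\eta):=e^{-\eta^{2}/2}$, $J_{-1}(\eta):=e^{\eta^{2}/2}$, and $J_{0}(\eta):=-\int_{0}^{\eta}e^{r^{2}/2}dr$, and define
\begin{equation} \label{hJ}
h_{l}(\eta):=-\int_{\eta}^{\infty}\frac{(\eta-\xi)^{l}}{l!}e^{-\xi^{2}/2}d\xi\quad(l\geq0),\qquad J_{l}:=-\frac{\eta J_{l-1}+J_{l-2}}{l}\quad(l\geq1).
\end{equation}
Write $e^{-w^{2}/2}=\sum_{\nu}e_{\nu}w^{\nu}$ and $H_{n}:=\sum_{a=1}^{n}\frac{1}{a}$, and set
\begin{align*}
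I_{k}(\eta)&:=\int_{0}^{\infty}e^{-\eta w}\bigg(e^{-w^{2}/2}-\sum_{\nu=0}^{k}e_{\nu}w^{\nu}\bigg)\frac{dw}{w^{k+1}},\\
\tilde{\Omega}_{k}(\eta)&:=\sum_{\nu=0}^{k}e_{\nu}(H_{k}-H_{k-\nu})\frac{(-\eta)^{k-\nu}}{(k-\nu)!}.
\end{align*}

\begin{rmk} \label{PQ}
In \cite{LZ} the functions from Equation \eqref{hJ} are introduced as
\[P_{l}h_{0}+Q_{l}h_{-1}\qquad\text{and}\qquad i^{l}P_{l}(i\eta)J_{0}(\eta)-i^{l-1}Q_{l}(i\eta)J_{-1}(\eta),\]
for polynomials with $P_{0}=Q_{-1}=1$, $P_{-1}=Q_{0}=0$, $P_{l}'=P_{l-1}$, and $P_{l}+Q_{l}'-\eta Q_{l}=Q_{l-1}$. The definitions agree. Indeed, these relations say that the first expressions are successive primitives of $h_{-1}$. They vanish at $+\infty$, so they are our $h_{l}$. Integration by parts in Equation \eqref{hJ} gives $lh_{l}=\eta h_{l-1}+h_{l-2}$ for $l\geq1$. Since $h_{0}/h_{-1}$ is not a rational function, $P_{l}$ and $Q_{l}$ obey the same recursion, and so the second expressions obey the one defining $J_{l}$. The recursion also shows that for $l\in\Nb$ the pair $\big(P_{l}(0),Q_{l}(0)\big)$ is $\big(\frac{1}{l!!},0\big)$ if $l$ is even and $\big(0,\frac{1}{l!!}\big)$ if $l$ is odd. Only these values appear below.
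\end{rmk}

For $\kappa\in\Zb$ and real $r\neq0$, the incomplete Gamma function is determined by the principal value $\Gamma(0,r)=\PV\int_{r}^{\infty}e^{-s}\frac{ds}{s}$ and the recursion
\begin{equation} \label{Gammarec}
\Gamma(\kappa+1,r)=\kappa\Gamma(\kappa,r)+r^{\kappa}e^{-r}.
\end{equation}
For $a\in\Rb$ and $w>0$ we put
\[\phi_{a}(\kappa,w):=\begin{cases}\Gamma(\kappa,aw)/a^{\kappa},&a\neq0,\\-w^{\kappa}/\kappa,&a=0,\ \kappa\neq0,\\-\log w,&a=\kappa=0.\end{cases}\]
This is a primitive of $-e^{-aw}w^{\kappa-1}$, and as such it extends holomorphically to $\Re w>0$. For $a>0$ it equals $\int_{0}^{\infty}e^{-a(w+s)}(w+s)^{\kappa-1}ds$, so that
\begin{equation} \label{phibound}
\phi_{a}(\kappa,w)\ll e^{-a\Re w}(1+|w|)^{|\kappa|}
\end{equation}
uniformly when $a$ and $\Re w$ are bounded below by positive constants.

\subsection{Gaussian Averages}

For a function $F$ of $\xi\in\Rb$ and a fixed $\eta>0$, write
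\[\langle F\rangle:=\frac{1}{\sqrt{2\pi}}\int_{-\infty}^{\infty}F(\xi)e^{-\xi^{2}/2}d\xi,\qquad\rho:=1-\frac{i\xi}{\eta},\qquad G(s):=e^{\eta s-s^{2}/2}.\]
The Fourier transform of the Gaussian gives $\langle e^{\eta\rho s}\rangle=G(s)$, and hence
\begin{equation} \label{Gauss}
\langle\rho^{l}e^{\eta\rho s}\rangle=\eta^{-l}G^{(l)}(s)\qquad\text{for }l\in\Nb\text{ and }s\in\Rb.
\end{equation}

\begin{lem} \label{average}
For $k$ and $l$ in $\Nb$ and $a\leq0$ we have
\[\FP\big\langle\rho^{l}\phi_{a}(k-l,T\rho)\big\rangle=\frac{(-1)^{k}l!}{\eta^{l}}\begin{cases}\sqrt{2\pi}\,\frac{a^{l-k}}{(l-k)!}J_{l}(\eta),&a<0\text{ and }l\geq k,\\I_{k}(\eta)-\tilde{\Omega}_{k}(\eta),&a=0\text{ and }l=k,\\0,&\text{otherwise}.\end{cases}\]
\end{lem}

\begin{proof}
Let $a<0$. By Equation \eqref{Gammarec}, $\phi_{a}(k-l,w)$ is $e^{-aw}w^{-l}$ times a polynomial in $w$, plus $\frac{(-a)^{l-k}}{(l-k)!}\phi_{a}(0,w)$ if $l\geq k$. The contribution of the first part tends to 0, by Equation \eqref{Gauss} with $s=|a|T/\eta$. For the second part we use the formula
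\[\phi_{a}(0,T\rho)=-\PV\int_{-\infty}^{|a|T/\eta}e^{\eta\rho s}\frac{ds}{s},\]
which holds for $\rho>0$ and thus for $\Re\rho>0$. After pairing $s$ with $-s$ near 0, where the integrand becomes $O(|\rho|)$, we may apply Fubini's theorem. This gives
\[\lim_{T\to\infty}\big\langle\rho^{l}\phi_{a}(0,T\rho)\big\rangle=-\frac{K_{l}}{\eta^{l}},\qquad\text{where}\qquad K_{l}:=\PV\int_{-\infty}^{\infty}G^{(l)}(s)\frac{ds}{s}.\]
Now $K_{0}$ vanishes at $\eta=0$ and $\partial_{\eta}K_{0}=\int G=\sqrt{2\pi}J_{-1}$, so $K_{0}=-\sqrt{2\pi}J_{0}$. From $G^{(l+1)}=(\eta-s)G^{(l)}-lG^{(l-1)}$ we get $K_{1}=\eta K_{0}-\sqrt{2\pi}J_{-1}$, and $K_{l+1}=\eta K_{l}-lK_{l-1}$ for $l\geq1$. Comparison with Equation \eqref{hJ} yields $K_{l}=(-1)^{l+1}\sqrt{2\pi}\,l!J_{l}$, which settles the case $a<0$.

Let $a=0$. If $l\neq k$, the average is a multiple of $T^{k-l}$ and has finite part 0. If $l=k$, its finite part is $-\langle\rho^{k}\log\rho\rangle$. To evaluate this, insert the factor $(\eta w)^{s}/\Gamma(1+s)$ into the integral defining $I_{k}(\eta)$. The result is holomorphic for $\Re s>-1$. Since $e^{-\eta w-w^{2}/2}=\langle e^{-\eta\rho w}\rangle$, termwise integration for $\Re s>k$ shows that it equals
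\[\gamma_{k}(s)\langle\rho^{k-s}\rangle-\sum_{\nu=0}^{k}e_{\nu}\gamma_{k-\nu}(s),\qquad\gamma_{j}(s):=\frac{\eta^{j}\Gamma(s-j)}{\Gamma(1+s)}=\frac{(-\eta)^{j}}{j!}\Big(\frac{1}{s}+H_{j}+O(s)\Big).\]
Multiplying by $1-H_{k}s$ and taking constant terms at $s=0$, we obtain the required equality
\[I_{k}(\eta)=-\frac{(-\eta)^{k}}{k!}\langle\rho^{k}\log\rho\rangle+\tilde{\Omega}_{k}(\eta).\qedhere\]
\end{proof}

\subsection{Hurwitz Zeta Values}

For $\omega\in\Rb/\Zb$, let $\zeta_{\omega}(s):=\sum_{0<\xi\in\Zb+\omega}\xi^{-s}$ be the Hurwitz zeta function. Its only pole is a simple one at $s=1$, with residue 1. For $\kappa\in\Zb$ put
\[\Phi_{\kappa}(\omega):=\CT_{s=1-\kappa}\frac{\zeta_{\omega}(s)+(-1)^{\kappa}\zeta_{-\omega}(s)}{2},\qquad\Xi_{\kappa}(\omega):=\CT_{s=1-\kappa}\frac{\zeta_{\omega}(s)-(-1)^{\kappa}\zeta_{-\omega}(s)}{\sqrt{2\pi}}.\]
With Euler's constant $\gamma$, we also set $C_{k}:=\frac{\gamma+\log2}{2}-\sum_{1\leq a\leq k,\ 2\nmid a}\frac{1}{a}$. For even $k$ this equals $-\frac{1}{2}\big(\psi\big(\frac{k+1}{2}\big)+\log2\big)$, where $\psi$ is the digamma function.

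\begin{rmk} \label{closed}
For $0<\omega\leq1$ one has the classical values $\zeta_{\omega}(1-\kappa)=-B_{\kappa}(\omega)/\kappa$ for $\kappa\geq1$ and $\CT_{s=1+j}\zeta_{\omega}(s)=(-1)^{j+1}\psi^{(j)}(\omega)/j!$ for $j\geq0$ (see Chapter I of \cite{EMOT}). Together with the partial fraction expansion of $\pi\cot\pi\omega$, they give the closed forms that serve as definitions in \cite{LZ}:
\begin{align*}
\Phi_{\kappa}(\omega)&=\begin{cases}-\mathbb{B}_{\kappa}(\omega)/\kappa,&\kappa\geq1,\\-\big[\psi^{(|\kappa|)}(-\omega)+(-1)^{\kappa}\psi^{(|\kappa|)}(\omega)\big]\big/(2\cdot|\kappa|!),&\kappa\leq0,\end{cases}\\
\Xi_{\kappa}(\omega)&=\frac{(-2\pi i)^{1-\kappa}}{\sqrt{2\pi}}\begin{cases}\operatorname{Li}_{\kappa}(\eb(\omega))/|\kappa|!+\delta_{\kappa,0}/2,&\kappa\leq0,\ \omega\notin\Zb,\\-\mathbb{B}_{1-\kappa}(0)/(1-\kappa)!,&\kappa\leq1,\ \omega\in\Zb,\\0,&\text{otherwise}.\end{cases}
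\end{align*}
Here $\pm\omega$ are represented in $(0,1]$, $\operatorname{Li}_{\kappa}$ is the polylogarithm, and $\mathbb{B}_{\kappa}$ is the periodic Bernoulli function, with $\mathbb{B}_{1}(0)=0$.
\end{rmk}

\begin{lem} \label{Mellin}
For $k$ and $l$ in $\Nb$ and $\beta>0$ we have
\begin{multline*}
\CT_{s=0}\ \beta\sqrt{v}\int_{0}^{\infty}\sum_{0\neq\xi\in\Zb+\omega}(\beta\xi)^{k}e^{-\pi v\beta^{2}\xi^{2}/y^{2}}\frac{dy}{y^{l+2+s}}\\
=\frac{l!\beta^{k-l}}{(2\pi v)^{l/2}}\Big[P_{l}(0)\Phi_{k-l}(\omega)+Q_{l}(0)\Xi_{k-l}(\omega)-\delta_{k,l}P_{k}(0)\big(\log(\sqrt{2\pi v}\beta)+C_{k}\big)\Big].
\end{multline*}
\end{lem}

\begin{proof}
For $\Re s\gg0$, termwise integration gives
\[\frac{\beta^{k-l}}{(2\pi v)^{l/2}}\cdot\frac{2^{l/2}\Gamma\big(\frac{l+1+s}{2}\big)}{\sqrt{\pi}(\pi v\beta^{2})^{s/2}}\cdot\frac{\zeta_{\omega}(1+l-k+s)+(-1)^{k}\zeta_{-\omega}(1+l-k+s)}{2}.\]
At $s=0$ the middle factor is $l!P_{l}(0)$ for even $l$ and $\sqrt{2/\pi}\,l!Q_{l}(0)$ for odd $l$. The last factor has a pole there only if $l=k$ is even. In that case its residue is 1, and the logarithmic derivative of the middle factor at $s=0$ is $-\log(\sqrt{2\pi v}\beta)-C_{k}$.
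\end{proof}

\section{The Fourier Expansion} \label{Four}

We now evaluate the lift. Whenever an index $m\neq0$ is given, we write $\eta:=2\sqrt{2\pi|m|v}$.

\subsection{Traces and Regularizations}

If $Q(\lambda)<0$, then $\lambda(z)$ has a single zero $z_{\lambda}\in\Hc$. For a modular function $g$ of weight 0 we put
\[\Tr_{\lambda}^{(k)}(g):=\frac{[-\operatorname{sgn}t_{\lambda}(z_{\lambda})]^{k}}{|\Gamma_{\lambda}/\{\pm1\}|}g(z_{\lambda}).\]
Now let $m=Q(\lambda)>0$ and $g\in\widetilde{M}_{2\kappa}^{!}(\Gamma)$. If $\iota(m)=0$, put $\Tr_{\lambda}(g):=\int_{\Gamma_{\lambda}\backslash c_{\lambda}}g(z)\lambda(z)^{\kappa-1}dz$. If $\iota(m)=1$, we expand $g$ at $\ell=\ell_{\lambda}$ as in Equation \eqref{Fourg}. For $t\in\Rb$ and $\Re w>0$ we set $\rho_{t}:=1-\frac{it}{2\sqrt{m}}$ and
\begin{equation} \label{Sdef}
S_{\lambda,t}(g,w):=i^{\kappa}(2\sqrt{m})^{\kappa-1}\sum_{l,n}c_{\ell}(n,l)\eb\Big(\frac{nr_{\lambda}}{\alpha_{\ell}}\Big)\rho_{t}^{l}\,\phi_{2\pi n/\alpha_{\ell}}(\kappa-l,w).
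\end{equation}
The series converges locally uniformly by Equation \eqref{phibound}. The regularized trace is
\begin{equation} \label{Trsplit}
\Tr_{\lambda}(g):=\int_{c_{\lambda}\cap\Hc_{\lambda,T}}g(z)\lambda(z)^{\kappa-1}dz+S_{\lambda,0}(g,T)+(-1)^{\kappa}S_{-\lambda,0}(g,T).
\end{equation}
This is the definition in \cite{LZ}, where $S_{\lambda,0}$ is called $\operatorname{Sing}_{\lambda}$, because $c_{\lambda}\cap\Hc_{\lambda,T}=c_{\lambda}\cap\Hc_{0,T}$ for large $T$.

\begin{prop} \label{period}
The right hand side of Equation \eqref{Trsplit} does not depend on $T>1$. Moreover, for every $t\in\Rb$ we have
\[\int_{c_{\lambda}(t)\cap\Hc_{\lambda,T}}\Psi_{\lambda,t}(g)+S_{\lambda,t}(g,T\rho_{t})+(-1)^{\kappa}S_{-\lambda,-t}(g,T\rho_{-t})=\sum_{\nu=0}^{p}\frac{(-t)^{\nu}}{\nu!}\Tr_{\lambda}(L_{z}^{\nu}g).\]
\end{prop}

\begin{proof}
Define a coordinate $w=w_{\lambda}(z)$ on $\Hc$, with $\Re w>0$, by $z_{\ell}=r_{\lambda}+iw$ for $\ell=\ell_{\lambda}$. By Equation \eqref{rlambda}, passing to $z_{\ell}$ replaces $\lambda(z)$ by $2i\sqrt{m}w$ and $(t+i\lambda'(z))/\lambda(z)$ by $\rho_{t}/w$. Lemma \ref{Psi}$(iii)$ and Equation \eqref{Fourg} therefore show that
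\[dS_{\lambda,t}\big(g,w_{\lambda}(z)\big)=-\Psi_{\lambda,t}(g)\qquad\text{on all of }\Hc.\]
The same holds for $-\lambda$ and $-t$. By the second formula in Lemma \ref{Psi}$(iii)$, the sum
\[\Pi_{t}(g):=S_{\lambda,t}\big(g,w_{\lambda}(z)\big)+(-1)^{\kappa}S_{-\lambda,-t}\big(g,w_{-\lambda}(z)\big)\]
is thus independent of $z$.

By Equation \eqref{key}, $c_{\lambda}(t)$ is the ray $w_{\lambda}=y_{\ell}\rho_{t}$, and $c_{-\lambda}(-t)$ is the same curve reversed. So $c_{\lambda}(t)\cap\Hc_{\lambda,T}$ is an arc from the point where $w_{-\lambda}=T\rho_{-t}$ to the point where $w_{\lambda}=T\rho_{t}$. By the fundamental theorem of calculus, the left hand side of the asserted equality is $\Pi_{t}(g)$. For $t=0$ this says that $\Tr_{\lambda}(g)=\Pi_{0}(g)$ for every $T$. Finally, Equation \eqref{Sdef} gives $\partial_{t}S_{\lambda,t}(g,w)=-S_{\lambda,t}(L_{z}g,w)$. Hence $\partial_{t}\Pi_{t}(g)=-\Pi_{t}(L_{z}g)$, and Taylor's formula completes the proof.
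\end{proof}

For $m\neq0$, let $\Tr_{m,h}^{(k)}$ and $\Tr_{m,h}$ be the sums of $\Tr_{\lambda}^{(k)}$ and $\Tr_{\lambda}$ over $\lambda\in\Gamma\backslash L_{m,h}$. For $m=0$ and $g\in\widetilde{M}_{2\kappa}^{!}(\Gamma)$ as in Equation \eqref{Fourg}, put
\[\Tr_{0,h}(g):=\sum_{\ell}\iota_{\ell}(0,h)\frac{\varepsilon_{\ell}}{\sqrt{N}}c_{\ell}(0,0)(\sqrt{N}\beta_{\ell})^{\kappa}\Phi_{\kappa}(\omega_{\ell,h}).\]

From here on, $c_{\ell}(n,l)$ denotes the coefficients of $f$. For $m>0$ with $\iota(m)=1$, the two \emph{complementary traces} are
\begin{align*}
\Tr_{m,h}^{\mathrm{c}}(f,v)&:=-\sqrt{2\pi}(-2i\sqrt{m})^{k}\sum_{\ell}\frac{\varepsilon_{\ell}}{\sqrt{N}}\sum_{\pm}(\pm1)^{k}\iota_{\ell}(m,\pm h)\\
&\qquad\times\sum_{n<0,\ d_{\ell}\mid n}\eb\Big(\frac{nr_{\ell,\pm h}}{\alpha_{\ell}}\Big)\sum_{l=k}^{p}\Big(\frac{2\pi n}{\alpha_{\ell}}\Big)^{l-k}\frac{l!c_{\ell}(n,l)}{(l-k)!}\cdot\frac{J_{l}(\eta)}{\eta^{l}},\\
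\Tr_{m,h}^{\mathrm{cc}}(f,v)&:=-(-2i\sqrt{m})^{k}\sum_{\ell}\frac{\varepsilon_{\ell}}{\sqrt{N}}\sum_{\pm}(\pm1)^{k}\iota_{\ell}(m,\pm h)\,k!c_{\ell}(0,k)\frac{I_{k}(\eta)-\tilde{\Omega}_{k}(\eta)}{\eta^{k}}.
\end{align*}
For $m=0$ we put
\begin{multline*}
\Tr_{0,h}^{\mathrm{cc}}(f,v):=\sum_{\ell}\iota_{\ell}(0,h)\frac{\varepsilon_{\ell}}{\sqrt{N}}\Bigg(\sum_{l=0}^{p}l!c_{\ell}(0,l)Q_{l}(0)\frac{(\sqrt{N}\beta_{\ell})^{k-l}\Xi_{k-l}(\omega_{\ell,h})}{(2\pi v)^{l/2}}\\
-k!c_{\ell}(0,k)P_{k}(0)\frac{\log(\sqrt{2\pi Nv}\beta_{\ell})+C_{k}}{(2\pi v)^{k/2}}\Bigg)+\delta_{k,0}\delta_{h,0}\sqrt{v}\lim_{T\to\infty}\int_{Y_{T}}f\,d\mu.
\end{multline*}
The last limit, which occurs only for $k=0$, exists by Equation \eqref{Fourg}. Both traces of index 0 vanish unless $0\in\Zb+Q(h)$.

\subsection{Main Theorem and Proof}

With $m$ running through $\Zb+Q(h)$, we form the series
\begin{align*}
\Ic_{k,L,h}^{\mathrm{nh}}(\tau,f)&:=\sum_{m\geq0}\sum_{b=0}^{\lfloor p/2\rfloor}\frac{\Tr_{m,h}(L_{z}^{2b}f)}{(4\pi v)^{b}b!}q^{m},\\
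\Ic_{k,L,h}^{\mathrm{neg}}(\tau,f)&:=\sum_{m<0}\sum_{l=k}^{p}(-1)^{l+1}\frac{4^{k}\sqrt{\pi}|m|^{\frac{k-1}{2}}h_{l}(\eta)}{\sqrt{2}(2\eta)^{l}(l-k)!}\Tr_{m,h}^{(k)}(R_{2k-2l}^{l-k}L_{z}^{l}f)q^{m},\\
\Ic_{k,L,h}^{\mathrm{c}}(\tau,f)&:=\sum_{m>0,\ \iota(m)=1}\Tr_{m,h}^{\mathrm{c}}(f,v)q^{m},\\
\Ic_{k,L,h}^{\mathrm{cc}}(\tau,f)&:=\Tr_{0,h}^{\mathrm{cc}}(f,v)+\sum_{m>0,\ \iota(m)=1}\Tr_{m,h}^{\mathrm{cc}}(f,v)q^{m}.
\end{align*}

\begin{thm}[Li--Zemel] \label{main}
For all $k\in\Nb$, $f\in\widetilde{M}_{2k}^{!}(\Gamma)$, and $h\in D_{L}$ we have
\[\Ic_{k,L,h}(\tau,f)=\Ic_{k,L,h}^{\mathrm{nh}}(\tau,f)+\Ic_{k,L,h}^{\mathrm{neg}}(\tau,f)+\Ic_{k,L,h}^{\mathrm{c}}(\tau,f)+\Ic_{k,L,h}^{\mathrm{cc}}(\tau,f).\]
\end{thm}

\begin{proof}
By Lemma \ref{unfold}, the coefficient of $q^{m}$ on the left is $\FP\sum_{\lambda\in\Gamma\backslash L_{m,h}}\Oc_{\lambda}(T)$. Propositions \ref{neg}, \ref{nonsplit}, \ref{split}, and \ref{zero} below identify it with the coefficient on the right for each of the four types of index.
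\end{proof}

\begin{rmk} \label{sign}
The factor $(-1)^{l+1}$ in $\Ic_{k,L,h}^{\mathrm{neg}}$ is absent from the statement in \cite{LZ}, but it is needed. For $k=0$ and $f=1$, each orbital integral of negative index has a positive integrand, whereas $h_{0}(\eta)<0$. (In the corresponding step of \cite{LZ}, a function of parity $(-1)^{l+1}$ is evaluated at $-\sqrt{2\pi v}\,t_{\lambda}$ instead of $\sqrt{2\pi v}\,t_{\lambda}$.) We have also made three conventions explicit: stabilizers are counted modulo $\pm1$, each of the cosets $\pm h$ has its own parameter $r_{\ell,\pm h}$, and $\Ic_{k,L,h}^{\mathrm{cc}}$ includes the index 0.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{level1}]
Take $N=1$, and let $L$ consist of the integral matrices in $V$. Then $L^{*}$ is the lattice of integral binary forms, $d=4m$, and $\alpha_{\ell}=\beta_{\ell}=1$. The scalar-valued lift is $\sum_{h}\Ic_{k,L,h}(4\tau,f)$. As $p<k$ and $\Xi_{\kappa}=0$ for $\kappa\geq2$, the only term in Theorem \ref{main} outside $\Ic_{k,L,h}^{\mathrm{nh}}$ is a multiple of $c_{\ell}(0,k-1)$. This is proportional to the constant term of the weakly holomorphic form $L_{z}^{k-1}f$ of weight 2, which vanishes by the residue theorem.
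\end{proof}

\subsection{Orbital Integrals}

In the first two propositions we have $\Hc_{\lambda,T}=\Hc$, and we omit $T$ from the notation.

\begin{prop} \label{neg}
If $\lambda\in L_{m,h}$ with $m<0$, then
\[\Oc_{\lambda}=\sum_{l=k}^{p}(-1)^{l+1}\frac{4^{k}\sqrt{\pi}|m|^{\frac{k-1}{2}}h_{l}(\eta)}{\sqrt{2}(2\eta)^{l}(l-k)!}\Tr_{\lambda}^{(k)}(R_{2k-2l}^{l-k}L_{z}^{l}f).\]
\end{prop}

\begin{proof}
Replacing $\lambda$ by $-\lambda$ multiplies both sides by $(-1)^{k}$. We may thus assume that $\lambda(z)=A(z-z_{\lambda})(z-\overline{z_{\lambda}})$ with $A=\sqrt{|m|}/\Im z_{\lambda}>0$, and then the sign in $\Tr_{\lambda}^{(k)}$ is $(-1)^{k}$. We have $t_{\lambda}(z)=t_{0}+A|z-z_{\lambda}|^{2}/y$ with $t_{0}:=2\sqrt{|m|}$. So $c_{\lambda}(t)$ is empty for $t<t_{0}$, and it is a counterclockwise circle enclosing $z_{\lambda}$ for $t>t_{0}$. Equation \eqref{slice} and Lemma \ref{Psi}$(ii)$ with $s=t_{0}$ give
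\[\Oc_{\lambda}=\frac{1}{|\Gamma_{\lambda}/\{\pm1\}|}\sum_{l=0}^{p}\bigg(\sqrt{v}\int_{t_{0}}^{\infty}\frac{(t_{0}-t)^{l}}{l!}e^{-\pi vt^{2}}dt\bigg)\cdot2\pi i\operatorname{Res}_{z_{\lambda}}\Psi_{\lambda,t_{0}}(L_{z}^{l}f).\]
By Equation \eqref{hJ}, the factor in parentheses is $-h_{l}(\eta)\big/\big(\sqrt{2\pi}(2\pi v)^{l/2}\big)$.

To find the residue, put $n:=l-k$ and $g:=L_{z}^{l}f$, which has weight $-2n$. Let a star denote the substitution of $y^{*}:=(z-\overline{z_{\lambda}})/2i$ for $y$. It does not affect derivatives $\partial_{z}^{j}$ at $z_{\lambda}$. We have $\lambda(z)=2iA(z-z_{\lambda})y^{*}$ and $t_{0}+i\lambda'(z)=2iA(z-z_{\lambda})$, and therefore
\[\Psi_{\lambda,t_{0}}(g)=\frac{(y^{-n-1}g)^{*}\,dz}{\big(2iA(z-z_{\lambda})\big)^{n+1}}.\]
There is no pole if $n<0$. If $n\geq0$, then Equation \eqref{Rn} gives
\[2\pi i\operatorname{Res}_{z_{\lambda}}\Psi_{\lambda,t_{0}}(g)=\frac{2\pi i\,\partial_{z}^{n}(y^{-n-1}g)(z_{\lambda})}{(2iA)^{n+1}n!}=\frac{\pi(R_{-2n}^{n}g)(z_{\lambda})}{(-4)^{n}|m|^{(n+1)/2}n!}.\]
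Multiplying the two factors yields the assertion.
\end{proof}

For positive indices we use the moments
\begin{equation} \label{moments}
\sqrt{v}\int_{-\infty}^{\infty}\frac{(-t)^{\nu}}{\nu!}e^{-\pi vt^{2}}dt=\begin{cases}\frac{1}{(4\pi v)^{b}b!},&\nu=2b,\\0,&\nu\text{ odd}.\end{cases}
\end{equation}

\begin{prop} \label{nonsplit}
If $\lambda\in L_{m,h}$ with $m>0$ and $\iota(m)=0$, then
\[\Oc_{\lambda}=\sum_{b=0}^{\lfloor p/2\rfloor}\frac{\Tr_{\lambda}(L_{z}^{2b}f)}{(4\pi v)^{b}b!}.\]
\end{prop}

\begin{proof}
In a coordinate in which $\lambda(z)=2\sqrt{m}z$, the level curves are the rays from 0, and $\Gamma_{\lambda}$ acts by the powers of a dilation. So the curves $\Gamma_{\lambda}\backslash c_{\lambda}(t)$ are homotopic loops in the annulus $\Gamma_{\lambda}\backslash\Hc$. By Lemma \ref{Psi}$(iii)$, $\Psi_{\lambda,t}(f)$ is a holomorphic differential on this annulus. Cauchy's theorem and Lemma \ref{Psi}$(ii)$ with $s=0$ give
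\[\int_{\Gamma_{\lambda}\backslash c_{\lambda}(t)}\Psi_{\lambda,t}(f)=\int_{\Gamma_{\lambda}\backslash c_{\lambda}}\Psi_{\lambda,t}(f)=\sum_{\nu=0}^{p}\frac{(-t)^{\nu}}{\nu!}\Tr_{\lambda}(L_{z}^{\nu}f).\]
Now apply Equations \eqref{slice} and \eqref{moments}.
\end{proof}

\begin{prop} \label{split}
If $m>0$ and $\iota(m)=1$, then
\[\FP\sum_{\lambda\in\Gamma\backslash L_{m,h}}\Oc_{\lambda}(T)=\sum_{b=0}^{\lfloor p/2\rfloor}\frac{\Tr_{m,h}(L_{z}^{2b}f)}{(4\pi v)^{b}b!}+\Tr_{m,h}^{\mathrm{c}}(f,v)+\Tr_{m,h}^{\mathrm{cc}}(f,v).\]
\end{prop}

\begin{proof}
Equation \eqref{slice}, Proposition \ref{period}, and Equation \eqref{moments} give
\[\Oc_{\lambda}(T)=\sum_{b=0}^{\lfloor p/2\rfloor}\frac{\Tr_{\lambda}(L_{z}^{2b}f)}{(4\pi v)^{b}b!}-E_{\lambda}(T)-(-1)^{k}E_{-\lambda}(T),\]
where $E_{\lambda}(T):=\sqrt{v}\int_{-\infty}^{\infty}S_{\lambda,t}(f,T\rho_{t})e^{-\pi vt^{2}}dt$. The substitution $\xi=\sqrt{2\pi v}\,t$ turns $\rho_{t}$ into $\rho=1-i\xi/\eta$. Hence, with $\ell=\ell_{\lambda}$,
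\[E_{\lambda}(T)=i^{k}(2\sqrt{m})^{k-1}\sum_{l,n}c_{\ell}(n,l)\eb\Big(\frac{nr_{\lambda}}{\alpha_{\ell}}\Big)\big\langle\rho^{l}\phi_{2\pi n/\alpha_{\ell}}(k-l,T\rho)\big\rangle.\]
As $\Re(T\rho)=T$, Equation \eqref{phibound} justifies the termwise integration and shows that the sum over $n>0$ tends to 0. Lemma \ref{average} evaluates the finitely many other terms. It shows that $\FP E_{\lambda}$ is $(-i)^{k}(2\sqrt{m})^{k-1}$ times
\[\sqrt{2\pi}\sum_{n<0}\eb\Big(\frac{nr_{\lambda}}{\alpha_{\ell}}\Big)\sum_{l=k}^{p}\Big(\frac{2\pi n}{\alpha_{\ell}}\Big)^{l-k}\frac{l!c_{\ell}(n,l)}{(l-k)!}\cdot\frac{J_{l}(\eta)}{\eta^{l}}+k!c_{\ell}(0,k)\frac{I_{k}(\eta)-\tilde{\Omega}_{k}(\eta)}{\eta^{k}}.\]
When $\lambda$ runs over $\Gamma\backslash L_{m,h}$, the vector $\pm\lambda$ runs over $\Gamma\backslash L_{m,\pm h}$. We group these vectors by the cusp at which their geodesic ends, and apply Equation \eqref{count}. Since $d_{\ell}=2\sqrt{m}\,\varepsilon_{\ell}/\sqrt{N}$, the two terms above produce $\Tr_{m,h}^{\mathrm{c}}(f,v)$ and $\Tr_{m,h}^{\mathrm{cc}}(f,v)$ respectively.
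\end{proof}

\begin{prop} \label{zero}
If $0\in\Zb+Q(h)$, then
\[\FP\sum_{\lambda\in\Gamma\backslash L_{0,h}}\Oc_{\lambda}(T)=\sum_{b=0}^{\lfloor p/2\rfloor}\frac{\Tr_{0,h}(L_{z}^{2b}f)}{(4\pi v)^{b}b!}+\Tr_{0,h}^{\mathrm{cc}}(f,v).\]
\end{prop}

\begin{proof}
The vector $\lambda=0$ occurs only for $h=0$. As $\varphi_{0}=\delta_{k,0}\sqrt{v}$, it gives the last term of $\Tr_{0,h}^{\mathrm{cc}}(f,v)$.

The other orbits are represented, once each, by the vectors $\lambda=\xi\beta_{\ell}u_{\ell}$ with $\ell\in\Gamma\backslash\Iso(V)$, $\iota_{\ell}(0,h)=1$, and $0\neq\xi\in\Zb+\omega_{\ell,h}$. Put $\beta:=\sqrt{N}\beta_{\ell}$. In the coordinate $z_{\ell}$, the functions $\lambda(z)$ and $t_{\lambda}(z)$ become $\beta\xi$ and $\beta\xi/y_{\ell}$, and $\Gamma_{\lambda}\backslash\Hc_{\lambda,T}$ becomes $(\Rb/\alpha_{\ell}\Zb)\times(0,T]$. After integration over $x_{\ell}$, the contribution of $\ell$ is
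\[\frac{\varepsilon_{\ell}}{\sqrt{N}}\sum_{l=0}^{p}c_{\ell}(0,l)\cdot\beta\sqrt{v}\int_{0}^{T}\sum_{0\neq\xi\in\Zb+\omega_{\ell,h}}(\beta\xi)^{k}e^{-\pi v\beta^{2}\xi^{2}/y^{2}}\frac{dy}{y^{l+2}}.\]
The integrand decays rapidly at 0. By Equation \eqref{Poisson} with $B=0$, it is a multiple of $y^{k-l-1}$ plus $O(y^{-2})$ at $\infty$. So Equation \eqref{CTFP} applies, and Lemma \ref{Mellin} gives the finite part.

The terms involving $\Phi_{k-l}$ occur for $l=2b$. They form the sum over $b$ in the assertion, because the coefficient of index $(0,0)$ of $L_{z}^{2b}f$ is $(2b)!c_{\ell}(0,2b)$ and $P_{2b}(0)=1/(2^{b}b!)$. The remaining terms form the sum over $\ell$ in $\Tr_{0,h}^{\mathrm{cc}}(f,v)$.
\end{proof}

\end{document}
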